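\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vac}{\mathbf 1}
\newcommand{\DY}{\widehat{\mathcal{DY}}(A)}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
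\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title[Exchange relations and double Yangians]{Exchange relations and level-one modules for double Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a simply-laced generalized Cartan matrix with root lattice $L$. Kong and Li proved that the double Yangian $\DY$ acts at level one on every module for the lattice quantum vertex algebra $V_L[[\hbar]]^\eta$. We give a short self-contained proof, in which all the defining relations of $\DY$ are deduced from one quadratic exchange relation and one normalization. The same method yields their description of $V_L[[\hbar]]^\eta$ as a quotient of the vacuum module $\V_A(1)$ and their characterization of its modules, without the assumption that $A$ is of finite type.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{KL1}, Kong and Li attached a centrally extended double Yangian $\DY$ to a generalized Cartan matrix $A$, and made its universal vacuum modules $\V_A(\ell)$ into $\hbar$-adic weak quantum vertex algebras (see also \cite{Ko2}). In \cite{KL2}, for $A$ simply-laced with root lattice $L$, they used the method of \cite{JKLT1,JKLT2} to deform the lattice vertex algebra $V_L$ into an $\hbar$-adic quantum vertex algebra $V_L[[\hbar]]^\eta$. Their main theorem \cite[Theorem 4.15]{KL2} says that each module for this algebra is a restricted $\DY$-module of level one. For $A$ of finite type they also found the kernel of the resulting map $\V_A(1)\to V_L[[\hbar]]^\eta$, and hence which $\DY$-modules arise.

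The purpose of this paper is to give a simpler proof of that main theorem, which is Theorem \ref{main} below. The proof in \cite{KL2} computes five families of commutation relations in $V_L[[\hbar]]^\eta$, with the help of its quantum Yang--Baxter operator, and carries them over to modules. It also needs three results of \cite{KL1}: a second presentation of $\DY$, a vertex-algebraic criterion for the Serre relations together with their passage to modules, and an iterate formula for exponentials. We need none of these three results, nor the Yang--Baxter operator.

Let us describe what replaces them. On a module, the vertex operators $\Ga_\be(z)$ attached to $\be=\pm\al_i$ have two properties. For an explicit rational function $f_{\be,\ga}$, the product
\[
f_{\be,\ga}(z-w)^{-1}\Ga_\be(z)\Ga_\ga(w)
\]
is symmetric up to a sign, and it equals $1$ when $\ga=-\be$ and $z=w$. Both follow by weak associativity from one computation on the vacuum vector. We call such a family an \emph{exchange system}, and the rest of the proof is about exchange systems only. Differentiating a product of three of the fields gives the Heisenberg relations and a first-order differential equation. Solving that equation gives the nonlinear commutator relation of $\DY$. The Serre relations come down to three partial fraction identities. The argument can also be reversed, and this extends \cite[Theorem 4.17, Corollary 4.18]{KL2} from finite type to all simply-laced $A$.

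Several of the ideas come from earlier work. At $\hbar=0$ the two properties above are Roitman's presentation of a lattice vertex algebra \cite[Theorem 4]{R}, and in that case it is his observation that they imply the Heisenberg relations and the differential equation. Our Lemma \ref{heis} and Proposition \ref{exch-mod} are deformations of his result (cf.\ \cite[Section 6.5]{LL}). Reducing Serre relations to a scalar identity by extracting a normally ordered product is the method of Frenkel and Jing \cite{FJ,J}. Level-one representations of double Yangians on Fock spaces were constructed by Iohara \cite{I} in type $A$, and by Guay, Regelskis and Wendlandt \cite{GRW} for simply-laced Kac--Moody algebras. The vanishing condition and the difference equation in Section 5 have counterparts for quantum affine algebras in \cite{DM,DF}. For non-degenerate lattices, Kong \cite{Ko1} classified the modules for quantum lattice vertex algebras. We use no classification, and $L$ may be degenerate.

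Section 2 contains the one fact about vertex algebra modules that we need. In Section 3 we show that an exchange system defines a $\DY$-module, and in Section 4 we deduce the main theorem. Section 5, on which the main theorem does not depend, treats the converse.

The ground field is $\C$, and maps between $\C[[\hbar]]$-modules are $\C[[\hbar]]$-linear. Rational functions of $x$ and $\hbar$ are expanded in $\C((x))[[\hbar]]$. As in \cite{FLM}, $p(z\pm w)$ is expanded in nonnegative powers of the variable written second. For a series $a(z)$, we let $a^+(z)$ be the part with negative powers of $z$ and $a^-(z)$ the remaining part. We write
\[
\delta(z,w)=\sum_{n\in\Z}w^nz^{-n-1},\qquad
\int_{z+s}^{z+t}a=\sum_{n\ge1}\frac{t^n-s^n}{n!}\,\partial_z^{n-1}a(z).
\]

\section{$\hbar$-adic nonlocal vertex algebras and their modules}

This section fixes the terminology and shows how to read a product of two vertex operators on a module from its value on the vacuum.

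\subsection{Fields}
Let $W=W_0[[\hbar]]$ be a topologically free $\C[[\hbar]]$-module. A series in $z_1^{\pm1},\dots,z_n^{\pm1}$ with coefficients in $\End W$ is a \emph{field} if it maps $W$ into
\[
W_0[[z_1,\dots,z_n]][z_1^{-1},\dots,z_n^{-1}][[\hbar]].
\]
In a field one may set variables equal and shift them by multiples of $\hbar$. A field $P(z,w)$ is determined by $P(y+z,y+w)$, as one sees by applying it to a vector, reducing modulo $\hbar^k$ and clearing denominators.

A product $a_1(z_1)\cdots a_n(z_n)$ of fields maps $W$ into $W_0((z_1))\cdots((z_n))[[\hbar]]$, which is a module over $\C((z_1))\cdots((z_n))[[\hbar]]$. Every cancellation of scalar factors below takes place in one such module. A series that maps $W$ into these modules for all orderings of the variables is a field.

\subsection{Products of vertex operators}
The next definition is from \cite{Li}.

\begin{de}
Let $V$ be a topologically free $\C[[\hbar]]$-module with a vector $\vac$ and a linear map $v\mapsto Y(v,x)$ from $V$ to fields on $V$. A \emph{$V$-module} is a topologically free $W$ with a linear map $v\mapsto Y_W(v,x)$ from $V$ to fields on $W$, such that $Y_W(\vac,x)=1$ and \emph{weak associativity} holds: given $u,v\in V$, $\xi\in W$ and $k\ge1$, there is $l\ge0$ with
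\begin{equation}\label{assoc}
(x+w)^lY_W(u,x+w)Y_W(v,w)\xi\equiv(x+w)^lY_W(Y(u,x)v,w)\xi\pmod{\hbar^k}.
\end{equation}
One calls $V$ an \emph{$\hbar$-adic nonlocal vertex algebra} if $(V,Y)$ is a $V$-module and $Y(v,x)\vac\in v+xV[[x]]$ for all $v$.
\end{de}

The following lemma is of a standard kind (cf.\ \cite[Proposition 2.25]{Li}).

\begin{lem}\label{transfer}
Let $W$ be a module for an $\hbar$-adic nonlocal vertex algebra $V$. Suppose that $u,v\in V$ and $p(x)\in\C((x))[[\hbar]]$ satisfy
\[
a(z,w):=p(z-w)Y(u,z)Y(v,w)\vac\in V[[z,w]].
\]
Then $P(z,w):=p(z-w)Y_W(u,z)Y_W(v,w)$ is a field, and
\[
P(y+z,y+w)=Y_W(a(z,w),y).
\]
\end{lem}

\begin{proof}
Fix $\xi\in W$ and work in $\bar W=W/\hbar^kW$. As $a(x,0)=p(x)Y(u,x)v$, multiplying \eqref{assoc} by $p(x)$ gives
\[
(x+w)^lP(x+w,w)\xi=(x+w)^lY_W(a(x,0),w)\xi.
\]
The left side is lower truncated in $w$, and the right side has no negative powers of $x$. So their common value $Q(x,w)$ lies in $\bar W[[x,w]][w^{-1}]$. Since $z^lP(z,w)\xi=Q(z-w,w)$, the series $P$ is a field. Put $z=w+x$ and cancel $(w+x)^l$ in $\bar W((w))[[x]]$ to get
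\[
P(w+x,w)=Y_W(a(x,0),w).
\]
For $v=\vac$ and $p=1$ this says that $Y_W(u,y+w)=Y_W(Y(u,w)\vac,y)$ for every $u$. For $W=V$ it gives $a(w+x,w)=Y(a(x,0),w)\vac$. Hence
\[
Y_W(a(w+x,w),y)=Y_W(a(x,0),y+w)=P(y+w+x,y+w).\qedhere
\]
\end{proof}

\section{Algebra $\DY$ and exchange systems}

Here we recall the level-one relations of $\DY$ and derive them from a quadratic relation. No vertex algebra appears in this section.

\subsection{Restricted modules of level one}
Let $A=[a_{ij}]_{i,j\in I}$ be a simply-laced generalized Cartan matrix, so that $A$ is symmetric, $a_{ii}=2$, and $a_{ij}\in\{0,-1\}$ for $i\ne j$. Set
\[
g_{ij}(x)=\frac{x+a_{ij}\hbar}{x-a_{ij}\hbar},\qquad
f_{ij}(x)=\begin{cases}x(x+2\hbar)&\text{if }a_{ij}=2,\\ 1&\text{if }a_{ij}=0,\\ (x+\hbar)^{-1}&\text{if }a_{ij}=-1.\end{cases}
\]
In each of the three cases,
\begin{equation}\label{fg}
f_{ij}(x)/g_{ij}(x)=f_{ij}(x-2\hbar)=(-1)^{a_{ij}}f_{ij}(-x)=f_{ij}(x)\big|_{\hbar\to-\hbar}.
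\end{equation}

\begin{de}[\cite{KL1,KL2}]
A \emph{restricted $\DY$-module of level one} is a topologically free $\C[[\hbar]]$-module $W$ with fields $X_i^\pm(z)$ and
\[
H_i^+(z)=1+2\hbar\sum_{n\ge0}H_{i,n}z^{-n-1},\qquad H_i^-(z)=1+2\hbar\sum_{n\ge1}H_{i,-n}z^{n-1}\qquad(i\in I)
\]
that satisfy
\begin{align}
&[H_i^\pm(z),H_j^\pm(w)]=0,\tag{DY1}\\
&H_i^+(z)H_j^-(w)=\frac{g_{ij}(z-w+\hbar)}{g_{ij}(z-w-\hbar)}H_j^-(w)H_i^+(z),\tag{DY2}\\
&H_i^+(z)X_j^\pm(w)=g_{ij}(z-w\pm\tfrac\hbar2)^{\pm1}X_j^\pm(w)H_i^+(z),\tag{DY3}\\
&H_i^-(z)X_j^\pm(w)=g_{ij}(w-z\pm\tfrac\hbar2)^{\mp1}X_j^\pm(w)H_i^-(z),\tag{DY4}\\
&[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{2\hbar}\Big(H_i^+(w+\tfrac\hbar2)\delta(z,w+\hbar)-H_i^-(w-\tfrac\hbar2)\delta(z,w-\hbar)\Big),\tag{DY5}\\
&(z-w\mp a_{ij}\hbar)X_i^\pm(z)X_j^\pm(w)=(z-w\pm a_{ij}\hbar)X_j^\pm(w)X_i^\pm(z),\tag{DY6}\\
&[X_i^\pm(z),X_j^\pm(w)]=0\quad\text{if }a_{ij}=0,\tag{DY7}\\
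&D^\pm_{ij}(z_1,z_2,w)+D^\pm_{ij}(z_2,z_1,w)=0\quad\text{if }a_{ij}=-1.\tag{DY8}
\end{align}
Here, with $X=X^\pm$,
\[
D_{ij}^\pm(z_1,z_2,w)=X_i(z_1)X_i(z_2)X_j(w)-2X_i(z_1)X_j(w)X_i(z_2)+X_j(w)X_i(z_1)X_i(z_2).
\]
\end{de}

\begin{rem}
These are the relations of \cite[Definition 3.1]{KL2} with $\kappa=1$. That definition also calls the $H_{i,0}$ central, which is a slip and is omitted here. Indeed, the coefficient of $z^{-1}$ in (DY3) gives $[H_{i,0},X_j^\pm(w)]=\pm a_{ij}X_j^\pm(w)$, so centrality would force $X_j^\pm(w)=0$.
\end{rem}

The main theorem is stated in terms of other currents $h_{i,\Y}(z)$ and $x_{i,\Y}^\pm(z)$. Put $K_i^+(z)=H_i^+(z-\frac\hbar2)$ and $K_i^-(z)=H_i^-(z-\frac{3\hbar}2)$. Then \cite[Definition 3.3]{KL2} reads
\begin{equation}\label{change}
K_i^\pm(z)=\exp\Big(\pm\int_{z-2\hbar}^zh_{i,\Y}^\pm\Big),\quad
X_i^+(z)=x_{i,\Y}^+(z),\quad X_i^-(z-\hbar)=x_{i,\Y}^-(z)K_i^+(z).
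\end{equation}
The operator $\int_{z-2\hbar}^z$ is $2\hbar$ times an invertible power series in $\hbar\partial_z$. Hence, before any relations are imposed, \eqref{change} is a bijection between families of fields $(h_{i,\Y},x_{i,\Y}^\pm)$ and families of fields $(H_i^\pm,X_i^\pm)$ of the above form.

\subsection{Exchange systems}
Let $L=\bigoplus_{i\in I}\Z\al_i$ with $\la\al_i,\al_j\ra=a_{ij}$, and let $\Pi=\{\pm\al_i\mid i\in I\}$. Define $f_{\be,\ga}(x)$ for $\be,\ga\in L$ bimultiplicatively by $f_{\al_i,\al_j}=f_{ij}$. Given fields $\Ga_\be(z)$ on $W$ for $\be\in\Pi$, and a word $\bb=(\be_1,\dots,\be_m)$ in $\Pi$, set
\[
N_\bb(\bz)=\prod_{k<l}f_{\be_k,\be_l}(z_k-z_l)^{-1}\cdot\Ga_{\be_1}(z_1)\cdots\Ga_{\be_m}(z_m).
\]
For a second word $\bc=(\ga_1,\dots,\ga_n)$, the concatenation $\bb\bc$ satisfies
\begin{equation}\label{product}
N_\bb(\bz)N_\bc(\bw)=f_{\bb,\bc}(\bz,\bw)N_{\bb\bc}(\bz,\bw),\qquad
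f_{\bb,\bc}(\bz,\bw):=\prod_{k,l}f_{\be_k,\ga_l}(z_k-w_l).
\end{equation}

\begin{de}
The fields $\Ga_\be(z)$ form an \emph{exchange system} if, for all $\be,\ga\in\Pi$,
\begin{align}
N_{\be,\ga}(z,w)&=(-1)^{\la\be,\ga\ra}N_{\ga,\be}(w,z),\tag{E1}\\
N_{\be,-\be}(z,z)&=1.\tag{E2}
\end{align}
Condition (E2) makes sense because (E1) forces $N_{\be,\ga}$ to be a field. We then put
\[
h_\be(z)=\partial_yN_{\be,-\be}(y,z)\big|_{y=z}.
\]
\end{de}

Fix an exchange system for the rest of this section.

\begin{lem}\label{sym}
Interchanging two adjacent letters $\be,\ga$ of $\bb$, together with their variables, multiplies $N_\bb$ by $(-1)^{\la\be,\ga\ra}$. Each $N_\bb$ is a field, and $N_{\be,-\be,\bc}(z,z,\bw)=N_\bc(\bw)$.
\end{lem}

\begin{proof}
The first assertion follows from (E1), because the other scalar factors in $N_\bb$ keep their expansions. Thus any variable can be moved to the last position, where its powers are bounded below, and $N_\bb$ is a field. The last assertion follows from \eqref{product} and (E2).
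\end{proof}

\begin{lem}\label{heis}
Let $\be,\ga\in\Pi$ and $\phi=f_{\be,\ga}'/f_{\be,\ga}$. Then
\begin{align}
&[h_\be^+(z),\Ga_\ga(w)]=\phi(z-w)\Ga_\ga(w),&&[h_\be^-(z),\Ga_\ga(w)]=\phi(w-z)\Ga_\ga(w),\label{hx}\\
&[h_\be^+(z),h_\ga^-(w)]=-\phi'(z-w),&&[h_\be^\pm(z),h_\ga^\pm(w)]=0.\label{hh}
\end{align}
Moreover, for every word $\bb$, with $y+\bs=(y+s_1,\dots,y+s_m)$,
\begin{equation}\label{taylor}
N_\bb(y+\bs)=\exp\Big(\sum_k\int_y^{y+s_k}h_{\be_k}^-\Big)\,N_\bb(y,\dots,y)\,\exp\Big(\sum_k\int_y^{y+s_k}h_{\be_k}^+\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $f=f_{\be,\ga}$. By \eqref{product} and Lemma \ref{sym},
\[
N_{\be,-\be,\ga}(y,z,w)=\frac{f(z-w)}{f(y-w)}N_{\be,-\be}(y,z)\Ga_\ga(w)=\frac{f(w-z)}{f(w-y)}\Ga_\ga(w)N_{\be,-\be}(y,z).
\]
Differentiating in $y$ at $y=z$ gives
\begin{equation}\label{key}
\partial_yN_{\be,-\be,\ga}(y,z,w)\big|_{y=z}=\big(h_\be(z)-\phi(z-w)\big)\Ga_\ga(w)=\Ga_\ga(w)\big(h_\be(z)+\phi(w-z)\big).
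\end{equation}
Since $\phi(x)\in x^{-1}\C[x^{-1}][[\hbar]]$, the series $\phi(z-w)$ has only negative powers of $z$, while $\phi(w-z)$ has none. This proves \eqref{hx}. Consequently
\[
[h_\be^+(z),N_{\ga,-\ga}(y,w)]=\big(\phi(z-y)-\phi(z-w)\big)N_{\ga,-\ga}(y,w).
\]
Differentiating in $y$ at $y=w$ gives $[h_\be^+(z),h_\ga(w)]=-\phi'(z-w)$. In the same way $[h_\be^-(z),h_\ga(w)]=\phi'(w-z)$. Sorting by powers of $w$ proves \eqref{hh}.

By \eqref{hx}, the value of \eqref{key} is $h_\be^-(z)\Ga_\ga(w)+\Ga_\ga(w)h_\be^+(z)$. Take $\ga=\be$ and $w=z$. By Lemma \ref{sym} we have $N_{\be,-\be,\be}(y,z,z)=N_{\be,-\be,\be}(z,z,y)=\Ga_\be(y)$, so
\[
\partial_z\Ga_\be(z)=h_\be^-(z)\Ga_\be(z)+\Ga_\be(z)h_\be^+(z).
\]
Now differentiate $N_\bb(\bz)$ in $z_1$ and move $h_{\be_1}^+(z_1)$ to the right by \eqref{hx}. The commutators cancel the derivative of the scalar factor. Hence
\[
\partial_{z_k}N_\bb(\bz)=h_{\be_k}^-(z_k)N_\bb(\bz)+N_\bb(\bz)h_{\be_k}^+(z_k)
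\]
for $k=1$, and by symmetry for all $k$. In view of \eqref{hh}, both sides of \eqref{taylor} are power series in $\bs$ that solve this system at $\bz=y+\bs$. They agree at $\bs=0$, so they are equal.
\end{proof}

\begin{prop}\label{exch-DY}
An exchange system makes $W$ a restricted $\DY$-module of level one, with $h_{i,\Y}=h_{\al_i}$ and $x_{i,\Y}^\pm=\Ga_{\pm\al_i}$.
\end{prop}

\begin{proof}
Define $H_i^\pm$ and $X_i^\pm$ by \eqref{change}. Write $\Ga_i^\pm=\Ga_{\pm\al_i}$, $f=f_{ij}$ and $g=g_{ij}$.

\emph{Relations} (DY1)--(DY4). By \eqref{fg} we have $\int_{x-2\hbar}^xf'/f=\log g(x)$. So integrating and exponentiating \eqref{hx} and \eqref{hh} gives (DY1) and
\begin{align}
K_i^+(z)\Ga_j^\pm(w)&=g(z-w)^{\pm1}\,\Ga_j^\pm(w)K_i^+(z),\label{Kx}\\
K_i^-(z)\Ga_j^\pm(w)&=g(w-z+2\hbar)^{\mp1}\,\Ga_j^\pm(w)K_i^-(z),\notag\\
K_i^+(z)K_j^-(w)&=\frac{g(z-w+2\hbar)}{g(z-w)}\,K_j^-(w)K_i^+(z).\notag
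\end{align}
Hence moving $K_i^+(z)$ or $K_i^-(z)$ to the right of $X_j^-(w-\hbar)=\Ga_j^-(w)K_j^+(w)$ produces the factor $g(z-w)^{-1}$ or $g(w-z)$, respectively. After shifting the variables, these are (DY2)--(DY4).

\emph{Relation} (DY5). Replace $w$ by $w-\hbar$ in (DY5) and multiply on the right by $K_j^+(w)^{-1}$. By \eqref{Kx}, the relation becomes
\begin{multline}\label{five}
\Ga_i^+(z)\Ga_j^-(w)-g(w-z)\Ga_j^-(w)\Ga_i^+(z)\\
=\frac{\delta_{ij}}{2\hbar}\Big(\delta(z,w)-\delta(z,w-2\hbar)K_i^-(w)K_i^+(w)^{-1}\Big).
\end{multline}
Let $N=N_{\al_i,-\al_j}$. By (E1) and \eqref{fg}, the left side is $\big(f(z-w)^{-1}-f(-w+z)^{-1}\big)N(z,w)$. For $i\ne j$ this vanishes, as $1/f$ is a polynomial. For $i=j$ we have $2\hbar/f(x)=x^{-1}-(x+2\hbar)^{-1}$, so it equals
\begin{equation}\label{poles}
\frac1{2\hbar}\Big(\delta(z,w)N(w,w)-\delta(z,w-2\hbar)N(w-2\hbar,w)\Big).
\end{equation}
Here $N(w,w)=1$, and \eqref{taylor} with $\bs=(-2\hbar,0)$ gives $N(w-2\hbar,w)=K_i^-(w)K_i^+(w)^{-1}$.

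\emph{Relations} (DY6)--(DY8). By definition,
\begin{equation}\label{shape}
X_{i_1}^+(z_1)\cdots X_{i_m}^+(z_m)=\prod_{k<l}f_{i_ki_l}(z_k-z_l)\cdot R_{i_1\dots i_m}(\bz),
\end{equation}
where the $R_{i_1\dots i_m}=N_{\al_{i_1},\dots,\al_{i_m}}$ are fields with the symmetry of Lemma \ref{sym}. By \eqref{Kx} and \eqref{fg}, the product $X_{i_1}^-(z_1-\hbar)\cdots X_{i_m}^-(z_m-\hbar)$ has the same form, with $-\hbar$ in place of $\hbar$ in the scalar factor, and with the equally symmetric fields $N_{-\al_{i_1},\dots,-\al_{i_m}}(\bz)\prod_kK_{i_k}^+(z_k)$. So it suffices to deduce the relations for $X^+$ from \eqref{shape}.

Relation (DY7) is immediate. Relation (DY6) holds because $(x-a_{ij}\hbar)f(x)$ is a polynomial, equal to $(-1)^{a_{ij}}(x+a_{ij}\hbar)f(-x)$ by \eqref{fg}. For (DY8), let $a_{ij}=-1$ and put $p_k=(z_k-w+\hbar)^{-1}$ and $r_k=(w-z_k+\hbar)^{-1}$. Then
\[
D_{ij}^+(z_1,z_2,w)=(z_1-z_2)(z_1-z_2+2\hbar)(p_1p_2+2p_1r_2+r_1r_2)\,R_{iij}(z_1,z_2,w).
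\]
The identities
\[
(z_1-z_2)p_1p_2=p_2-p_1,\quad(z_1-z_2+2\hbar)p_1r_2=p_1+r_2,\quad(z_1-z_2)r_1r_2=r_1-r_2
\]
turn this into
\[
(z_1-z_2)\big(2\hbar(p_1p_2+r_1r_2)+p_1+p_2+r_1+r_2\big)R_{iij}(z_1,z_2,w),
\]
which is antisymmetric in $z_1$ and $z_2$.
\end{proof}

\section{$\hbar$-adic quantum vertex algebra $V_L[[\hbar]]^\eta$}

We now recall $V_L[[\hbar]]^\eta$ from \cite[Section 4]{KL2} and prove the main theorem.

Let $\C_\varepsilon[L]$ be the twisted group algebra with basis $e_\be$ $(\be\in L)$, unit $\vac=e_0$, and product $e_\be e_\ga=\varepsilon(\be,\ga)e_{\be+\ga}=(-1)^{\la\be,\ga\ra}e_\ga e_\be$. Consider the associative algebra
\[
V_L=\C[\al_i(-n)\mid i\in I,\ n\ge1]\otimes\C_\varepsilon[L],
\]
and identify $\al_i$ with $\al_i(-1)\vac$. For $j\in I$, write $\la\lambda_j,\ga\ra$ for the coefficient of $\al_j$ in $\ga\in L$. Let $\lambda_j(0)$ act by this scalar on the multiples of $e_\ga$, and let $\lambda_j(n)=n\,\partial/\partial\al_j(-n)$ for $n\ge1$. For $\be\in L$, put $\be(n)=\sum_j\la\be,\al_j\ra\lambda_j(n)$ if $n\ge0$, and define $\be(n)$ by linearity in $\be$ if $n<0$. The lattice vertex operators \cite{FLM} are $Y(\al_i,z)=\sum_n\al_i(n)z^{-n-1}$ and
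\[
Y(e_\be,z)=E_\be(z)e_\be\,z^{\be(0)}\exp\Big(-\sum_{n\ge1}\frac{\be(n)}nz^{-n}\Big),\qquad
E_\be(z):=\exp\Big(\sum_{n\ge1}\frac{\be(-n)}nz^n\Big).
\]
Define $\eta$ and $\Phi$ linearly by
\[
\eta(\al_i,x)=\sum_j\lambda_j\otimes\log\big(x^{-a_{ij}}f_{ij}(x)\big),\qquad
\Phi(\lambda_j\otimes p(x))=\sum_{n\ge0}\frac{(-1)^n}{n!}p^{(n)}(x)\lambda_j(n).
\]
The logarithm equals $([a_{ij}]_{q^{\partial_x}}q^{\partial_x}-a_{ij})\log x$ with $q=e^\hbar$, so $\eta$ is the map called $\eta_\Y$ in \cite{KL2}. By definition, $V_L[[\hbar]]^\eta$ is the $\hbar$-adic quantum vertex algebra on $V_L[[\hbar]]$ with vacuum $\vac$ and
\begin{equation}\label{Yeta}
Y^\eta(\al_i,x)=Y(\al_i,x)+\Phi(\eta'(\al_i,x)),\qquad Y^\eta(e_\be,x)=Y(e_\be,x)\exp\Phi(\eta(\be,x)).
\end{equation}
Its modules are those of the underlying $\hbar$-adic nonlocal vertex algebra. Its existence is recovered independently in Remark \ref{exist}. From now on we write $V=V_L[[\hbar]]^\eta$.

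Set $\bar e_{\al_i}=e_{\al_i}$ and $\bar e_{-\al_i}=e_{\al_i}^{-1}=\varepsilon(\al_i,-\al_i)^{-1}e_{-\al_i}$. For a word $\bc=(\ga_1,\dots,\ga_n)$ in $\Pi$, put
\[
\bar e_\bc=\bar e_{\ga_1}\cdots\bar e_{\ga_n},\qquad v_\bc(\bw)=E_{\ga_1}(w_1)\cdots E_{\ga_n}(w_n)\,\bar e_\bc\in V_L[[\bw]].
\]

\begin{lem}\label{wick}
For $\be\in L$ we have $Y^\eta(e_\be,z)v_\bc(\bw)=\prod_lf_{\be,\ga_l}(z-w_l)\cdot E_\be(z)e_\be v_\bc(\bw)$.
\end{lem}

\begin{proof}
For $n\ge0$, the operator $\lambda_j(n)$ multiplies $v_\bc(\bw)$ by $\sum_l\la\lambda_j,\ga_l\ra w_l^n$. By Taylor's formula, $\exp\Phi(\eta(\be,z))$ therefore multiplies it by $\prod_l(z-w_l)^{-\la\be,\ga_l\ra}f_{\be,\ga_l}(z-w_l)$. The last two factors of $Y(e_\be,z)$ multiply it by $\prod_l(z-w_l)^{\la\be,\ga_l\ra}$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.15]{KL2}}]\label{main}
Every $V_L[[\hbar]]^\eta$-module $(W,Y_W)$ has a unique structure of restricted $\DY$-module of level one such that, for $i\in I$,
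\[
h_{i,\Y}(z)=Y_W(\al_i,z),\quad x_{i,\Y}^+(z)=Y_W(e_{\al_i},z),\quad x_{i,\Y}^-(z)=\varepsilon(\al_i,-\al_i)^{-1}Y_W(e_{-\al_i},z).
\]
\end{thm}

\begin{proof}
Put $\Ga_\be(z)=Y_W(\bar e_\be,z)$ for $\be\in\Pi$. Two applications of Lemma \ref{wick} give
\[
f_{\be,\ga}(z-w)^{-1}Y^\eta(\bar e_\be,z)Y^\eta(\bar e_\ga,w)\vac=E_\be(z)E_\ga(w)\bar e_\be\bar e_\ga\in V[[z,w]].
\]
By Lemma \ref{transfer}, $N_{\be,\ga}$ is a field and
\[
N_{\be,\ga}(y+z,y+w)=Y_W\big(E_\be(z)E_\ga(w)\bar e_\be\bar e_\ga,\,y\big).
\]
Since $\bar e_\be\bar e_\ga=(-1)^{\la\be,\ga\ra}\bar e_\ga\bar e_\be$, relation (E1) follows. Taking $\ga=-\be$ and $w=0$ gives
\[
N_{\be,-\be}(y+z,y)=Y_W(E_\be(z)\vac,y)=1+zY_W(\be,y)+O(z^2).
\]
So (E2) holds and $h_\be(y)=Y_W(\be,y)$. Proposition \ref{exch-DY} now gives the module structure, and \eqref{change} shows that it is unique.
\end{proof}

\section{The converse and the connection with $\V_A(1)$}

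In this section we reverse both steps of the proof of Theorem \ref{main}. The matrix $A$ is still an arbitrary simply-laced one.

\begin{prop}\label{exch-mod}
For every exchange system on $W$, there is a unique $V$-module structure on $W$ with $Y_W(\bar e_\be,z)=\Ga_\be(z)$ for $\be\in\Pi$. It satisfies
\begin{equation}\label{YW}
Y_W(v_\bb(\bs),y)=N_\bb(y+\bs).
\end{equation}
\end{prop}

\begin{proof}
The coefficients of the series $v_\bb(\bs)$ span $V_L$. Indeed, their span contains every $e_\be$. It is also stable under multiplication by the coefficients of $E_{\al_i}(s)=v_{\al_i,-\al_i}(s,0)$, and these generate the polynomial algebra in the $\al_i(-n)$.

Two words with the same sum are connected by adjacent transpositions and by inserting or deleting an initial pair $(\be,-\be)$. By Lemma \ref{sym}, each move changes $\bar e_\bb$ and $N_\bb(y,\dots,y)$ by the same sign. So $Y_W(\bar e_\bb,y)=N_\bb(y,\dots,y)$ defines a linear map on $\C_\varepsilon[L]$. Extend it to $V$ by continuity and the rule
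\[
n!\,Y_W(\al_i(-n-1)v,y)=\big(\partial_y^nh_{\al_i}^-(y)\big)Y_W(v,y)+Y_W(v,y)\,\partial_y^nh_{\al_i}^+(y)\qquad(n\ge0),
\]
which is consistent by \eqref{hh}. Differentiating (E2) and using (E1) gives $h_{-\be}=-h_\be$. So \eqref{taylor} is exactly \eqref{YW}.

Next consider the fields $Y^\eta(\bar e_\be,z)$ on $V$. By Lemma \ref{wick} they satisfy
\[
N_\bb(\bz)v_\bc(\bt)=f_{\bb,\bc}(\bz,\bt)v_{\bb\bc}(\bz,\bt).
\]
Hence they form an exchange system, and their coefficients generate $V$ topologically from $\vac$. The map $Y_V$ obtained from this system satisfies
\begin{equation}\label{YV}
Y_V(v_\bb(\bs),x)v_\bc(\bt)=F\,v_{\bb\bc}(x+\bs,\bt),\qquad F:=f_{\bb,\bc}(x+\bs,\bt).
\end{equation}
Returning to $W$, we get from \eqref{product}, \eqref{YW} and \eqref{YV} that
\begin{align*}
Y_W(v_\bb(\bs),x+y)Y_W(v_\bc(\bt),y)&=F\,N_{\bb\bc}(z+\bs,y+\bt)\big|_{z=x+y},\\
Y_W\big(Y_V(v_\bb(\bs),x)v_\bc(\bt),y\big)&=F\,N_{\bb\bc}(z+\bs,y+\bt)\big|_{z=y+x}.
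\end{align*}
The coefficient of a monomial in $\bs,\bt$ involves only finitely many fields in $(z,y)$. On a given vector and modulo $\hbar^k$, a factor $z^l$ removes their negative powers of $z$, and then the two substitutions agree. This is weak associativity with respect to $Y_V$. Taking $W=V$, and taking $\bb$ or $\bc$ empty in \eqref{YV}, we see that $(V,Y_V,\vac)$ is an $\hbar$-adic nonlocal vertex algebra. The given $W$ is a module for it.

Finally, weak associativity determines $Y_W(Y(u,x)v,y)$ from the vertex operators of $u$ and $v$. So an algebra or module structure is determined by the vertex operators of the generators $\bar e_\be$. This gives both $Y_V=Y^\eta$ and the uniqueness of $Y_W$.
\end{proof}

\begin{rem}\label{exist}
The construction of $Y_V$ used only the explicit operators in Lemma \ref{wick}, so it also proves that an algebra satisfying \eqref{Yeta} exists. The second formula of \eqref{Yeta} is \eqref{YV} at $\bs=0$, and the first is the coefficient of $s_1$ for $\bb=(\al_i,-\al_i)$. Formula \eqref{YV} is a bicharacter construction in the spirit of \cite{B}. The quantum Yang--Baxter operator, which we do not use, is
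\[
\mathcal S(x)=\exp\Big(-\sum_{i,j\in I}\sum_{m,n\ge0}\frac{(-1)^n}{m!\,n!}(\log g_{ij})^{(m+n)}(x)\,\lambda_i(m)\otimes\lambda_j(n)\Big).
\]
It multiplies $v_\bb(\bs)\otimes v_\bc(\bt)$ by $f_{\bb,\bc}(x-2\hbar+\bs,\bt)/f_{\bb,\bc}(x+\bs,\bt)$, and the axioms of \cite{Li} can be checked on these vectors. The Yang--Baxter equation holds because its factors commute, and unitarity because $g_{ij}(x)g_{ij}(-x)=1$. The shift condition and the hexagon identity follow from \eqref{YV}. The $\mathcal S$-locality follows from \eqref{fg}, \eqref{product} and Lemma \ref{sym}.
\end{rem}

\begin{thm}\label{modules}
The $V_L[[\hbar]]^\eta$-modules correspond, by Theorem \ref{main}, exactly to the restricted $\DY$-modules of level one on which
\begin{equation}\label{int}
f_{ii}(z-w)^{-1}x_{i,\Y}^\pm(z)x_{i,\Y}^\pm(w)=f_{ii}(w-z)^{-1}x_{i,\Y}^\pm(w)x_{i,\Y}^\pm(z)\qquad(i\in I).
\end{equation}
\end{thm}

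\begin{proof}
Relation \eqref{int} is a case of (E1), so it holds on $V$-modules. Conversely, let $W$ be a restricted module of level one satisfying \eqref{int}, and put $\Ga_{\pm\al_i}=\Ga_i^\pm=x_{i,\Y}^\pm$. By Proposition \ref{exch-mod}, it suffices to show that this is an exchange system with $h_{\al_i}=h_{i,\Y}$. Relations (DY1), (DY3) and (DY5) give \eqref{Kx} and \eqref{five}. As before, write $f=f_{ij}$ and $g=g_{ij}$.

For two roots of the same sign, (E1) is \eqref{int}, (DY7) or (DY6), according as $a_{ij}=2$, $0$ or $-1$. For negative roots with $i\ne j$, one first moves the factors $K^+$ to the right by \eqref{Kx} and cancels them. It remains to treat $N=N_{\al_i,-\al_j}$. If $a_{ij}=0$, then (E1) is \eqref{five}.

Let $i=j$. Multiplying \eqref{five} by the polynomial $f(z-w)$ kills the right side and gives (E1). So the left side of \eqref{five} equals \eqref{poles}. Applying $\Res_z$ and $\Res_z(z-w)$ to both expressions gives
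\[
N(w,w)=1,\qquad N(w-2\hbar,w)=K_i^-(w)K_i^+(w)^{-1}.
\]
Thus $\Ga_i^\pm$ is an exchange system for the $1\times1$ matrix $[2]$, and Lemma \ref{heis} applies to it. Define $\tilde K^\pm$ from $h_{\al_i}$ as in \eqref{change}. By \eqref{taylor}, $N(w-2\hbar,w)=\tilde K^-(w)\tilde K^+(w)^{-1}$, so
\[
\tilde K^-(w)^{-1}K_i^-(w)=\tilde K^+(w)^{-1}K_i^+(w).
\]
The left side has no negative powers of $w$, and the right side is $1$ plus negative powers. Hence both equal $1$, and $h_{\al_i}=h_{i,\Y}$. Now \eqref{taylor} for the word $(\al_i)$ gives
\begin{equation}\label{diff}
\Ga_i^+(z-2\hbar)=K_i^-(z)\Ga_i^+(z)K_i^+(z)^{-1}.
\end{equation}

Let $a_{ij}=-1$. Then \eqref{five} reads
\begin{equation}\label{last}
P(z,w):=\Ga_i^+(z)\Ga_j^-(w)=-(z-w+\hbar)N_{-\al_j,\al_i}(w,z),
\end{equation}
so $P$ is a field. By \eqref{diff} and \eqref{Kx},
\[
g(z-w)P(z,w)=K_i^-(z)^{-1}P(z-2\hbar,w)K_i^+(z),
\]
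which is also a field. As $1-g=2\hbar f$, it follows that $N=f(z-w)P$ is a field. Since $P=(z-w+\hbar)N$, we may now cancel $z-w+\hbar$ from \eqref{last} in $W_0((w))((z))[[\hbar]]$. The result is (E1).
\end{proof}

The last statement concerns $\V_A(1)$, whose description we take from \cite{KL1} (see \cite[Section 3]{KL2}). A \emph{vacuum module} is a restricted $\DY$-module topologically generated by a vector on which $h_{i,\Y}(z)$ and $x_{i,\Y}^\pm(z)$ have no negative powers of $z$. The universal vacuum module of level one is $(\V_A(1),\vac)$. It is an $\hbar$-adic nonlocal vertex algebra, generated by vectors $\check e_i,\check f_i,\check h_i$ whose vertex operators are $x_{i,\Y}^+(z),x_{i,\Y}^-(z),h_{i,\Y}(z)$. A \emph{strong ideal} is a closed ideal with torsion-free quotient. Let $\mathcal J$ be the smallest strong ideal of $\V_A(1)$ modulo which \eqref{int} holds.

\begin{coro}
For every simply-laced $A$, there is an isomorphism of $\hbar$-adic nonlocal vertex algebras $\V_A(1)/\mathcal J\to V_L[[\hbar]]^\eta$ that sends $\check e_i,\check f_i,\check h_i$ to $e_{\al_i}$, $\varepsilon(\al_i,-\al_i)^{-1}e_{-\al_i}$, $\al_i$.
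\end{coro}

\begin{proof}
By Theorem \ref{main} and the proof of Proposition \ref{exch-mod}, $(V,\vac)$ is a vacuum module. So there is a $\DY$-module map $\V_A(1)\to V$ preserving $\vac$. It intertwines the vertex operators of the generators, so it is an algebra homomorphism with the stated values. As \eqref{int} holds on $V$, it induces a homomorphism $\psi$ from $U=\V_A(1)/\mathcal J$ to $V$.

By Theorem \ref{modules}, $U$ is a $V$-module. In $U$, the series $N_\bc(\bw)\vac$ has no negative powers of its last variable, and hence by Lemma \ref{sym} of any variable. So by \eqref{YW}, the formula $\theta(v)=Y_U(v,y)\vac|_{y=0}$ defines a map $\theta:V\to U$ with $\theta(v_\bc(\bw))=N_\bc(\bw)\vac$. Comparing Lemma \ref{wick} with \eqref{product} shows that $\theta$ commutes with the $\Ga_\be(z)$. It therefore commutes with the $h_\be(z)$ and with $\DY$. Thus $\theta\psi$ and $\psi\theta$ are module maps fixing the generator $\vac$, and both are the identity.
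\end{proof}

\end{document}
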